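\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\heff}{\boldsymbol{H}_{\mathrm{eff}}}
\newcommand{\lex}{\ell_{\mathrm{ex}}}
\newcommand{\skp}[2]{\langle #1, #2\rangle}
\newcommand{\ds}{\,\mathrm{d}s}
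\DeclareMathOperator{\curl}{curl}

\title{A short proof of weak-strong uniqueness for the Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Fratta, Innerberger, and Praetorius proved weak-strong uniqueness for the Landau--Lifshitz--Gilbert equation on a bounded Lipschitz domain, with applied field, anisotropy, stray field, and Dzyaloshinskii--Moriya interaction. We give a short proof of their theorem. It tests the weak formulation with the angular velocity of the strong solution and completes one square. The effective field is never differentiated, and the weak solution is never regularized. As a by-product, the strong solution need only be $C^2$ instead of $C^3$, and the smoothness assumption on the lower-order terms becomes an integrability assumption.
\end{abstract}
\maketitle

\section{Introduction}

The magnetization of a ferromagnet $\Omega\subset\R^3$ is a field of unit vectors which evolves by the Landau--Lifshitz--Gilbert (LLG) equation. This equation has global weak solutions, which need not be unique~\cite{AS92}. For regular data, it also has local strong solutions~\cite{CF01}. Weak-strong uniqueness says that a weak solution satisfying the energy inequality cannot branch off from a strong one.

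Dumas and Sueur~\cite{DS14} proved this principle on $\R^3$. Di Fratta, Innerberger, and Praetorius~\cite{DIP20} proved it on bounded Lipschitz domains for the full micromagnetic energy, and their argument was carried over to a spin-diffusion model in~\cite{DJPS20}. These works estimate the energy of the difference $\w=\m_2-\m_1$ between the weak solution $\m_2$ and the strong solution $\m_1$. The equation for $\m_2$ is tested with $\partial_t\m_1$ and $\Delta\m_1$ in~\cite{DS14}, and with $\alpha\partial_t\m_1-\heff(\m_1)$ in~\cite{DIP20}. The gradient of the effective field $\heff(\m_1)$ then has to be bounded. This calls for third derivatives of $\m_1$ and for a regularity theory of the stray field. The proof in~\cite{DIP20} also uses a calculus of helical derivatives, a smooth approximation of $\m_2$ whose boundary terms have to be recombined, and a Poincar\'e inequality in time followed by an iteration over short time intervals.

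The purpose of this note is to prove the theorem of~\cite{DIP20} without any of these ingredients. The main idea is to test with the \emph{angular velocity} $\om=\m_1\times\partial_t\m_1$, which involves no spatial derivative. In the frame rotating with $\om$, the strong solution is at rest and the weak solution has velocity
\[
 \z=\partial_t\m_2-\om\times\m_2=\partial_t\w-\om\times\w .
\]
The first expression shows that $\z$ is orthogonal to $\m_2$, and the second that it is linear in~$\w$. These two facts reduce the nonlinear part of the proof to completing a square in~$\z$. Two elementary observations shorten the rest. First, adding a constant to the energy turns its quadratic part into the square of an equivalent $H^1$ norm. This replaces both the helical calculus and the iteration in time. Second, it suffices to integrate by parts onto $\m_1$, so that $\m_2$ need not be approximated.

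We keep from~\cite{DS14,DIP20} the classical plan of applying Gronwall's lemma to the energy of $\w$; see also~\cite{Str99} for wave maps and~\cite{LMR26} for the stochastic harmonic map heat flow. The variable $\m\times\partial_t\m$ is familiar from wave maps~\cite{Sha88} and from inertial LLG~\cite{Rug22}. The closest relative of $\z$ known to us occurs in the error analysis of~\cite{FT17} and~\cite[Section~4]{AFKL21}. There, the error equation for regular solutions is tested with the tangential projection of $\partial_t\w$, which also avoids differentiating the effective field. That projection depends nonlinearly on $\w$ and requires Lipschitz estimates of its own.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:result} describes the model and states the theorem. Section~\ref{sec:prelim} normalizes the energy and writes the strong form of LLG in terms of $\om$. Section~\ref{sec:proof} contains the proof.

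\medskip
\noindent\textbf{General notation.}
The set $\Omega\subset\R^3$ is a bounded Lipschitz domain with outer normal $\n$, and $\Sph$ is the unit sphere in $\R^3$. We write $L^p$ and $H^1$ for the spaces of vector fields on $\Omega$, and $\skp{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2$.

\section{Main result}\label{sec:result}

\subsection{LLG equation}
Fix $\alpha>0$, $\lex>0$, $\kappa\in\R$, an applied field $\f\in C^1(\overline\Omega\times[0,\infty);\R^3)$, and a bounded, linear, self-adjoint operator $\bpi:L^2\to L^2$, which represents anisotropy and stray field. The bilinear form
\begin{equation}\label{eq:b}
 b(\uu,\vv):=\lex^2\skp{\nabla\uu}{\nabla\vv}
 +\frac\kappa2\skp{\uu}{\curl\vv}+\frac\kappa2\skp{\curl\uu}{\vv}
 -\skp{\bpi(\uu)}{\vv}
\end{equation}
is symmetric and bounded on $H^1$. The micromagnetic energy and the effective field are
\[
 \EE[\m,\f]:=\tfrac12\,b(\m,\m)-\skp{\f}{\m},
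 \qquad
 \heff(\m):=\lex^2\Delta\m-\kappa\curl\m+\bpi(\m)+\f .
\]
A \emph{strong solution} on $[0,T]$ with initial datum $\m_0\in H^1(\Omega;\Sph)$ is a field $\m\in C^2(\overline\Omega\times[0,T];\R^3)$ with $\m(0)=\m_0$ which solves LLG with the natural boundary condition of $\EE$:
\begin{subequations}
\begin{align}
 \partial_t\m&=\alpha\,\m\times\partial_t\m-\m\times\heff(\m)
 &&\text{in }\Omega\times(0,T),\label{eq:llg}\\
 \lex^2\,\partial_{\n}\m+\tfrac\kappa2\,\m\times\n&=\boldsymbol{0}
 &&\text{on }\partial\Omega\times(0,T).\label{eq:bc}
\end{align}
\end{subequations}
Since~\eqref{eq:llg} gives $\m\cdot\partial_t\m=0$, strong solutions have unit length.

\begin{definition}\label{def:weak}
A field $\m\in L^\infty(0,\infty;H^1(\Omega;\Sph))$ is a global weak solution with initial datum $\m_0\in H^1(\Omega;\Sph)$ if the following holds for almost every $t>0$.
\begin{itemize}
\item[\rm(i)] $\m\in H^1(\Omega\times(0,t);\R^3)$, and its trace at time $0$ is $\m_0$.
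\item[\rm(ii)] Every bounded $\bphi\in H^1(\Omega\times(0,t);\R^3)$ satisfies
\begin{equation}\label{eq:weak}
 \int_0^t\skp{\partial_t\m}{\bphi}\ds
 =\int_0^t\Big(\skp{\alpha\partial_t\m-\f}{\bphi\times\m}+b(\m,\bphi\times\m)\Big)\ds .
\end{equation}
\item[\rm(iii)] The energy inequality holds:
\begin{equation}\label{eq:energy}
 \EE[\m(t),\f(t)]+\int_0^t\Big(\alpha\|\partial_t\m\|^2+\skp{\partial_t\f}{\m}\Big)\ds
 \le\EE[\m_0,\f(0)] .
\end{equation}
\end{itemize}
\end{definition}

This is the definition of~\cite{DIP20}, except that we require~\eqref{eq:weak} only for bounded test functions. The change can only enlarge the class of weak solutions.

\subsection{Main theorem}
We prove weak-strong uniqueness together with a stability estimate.

\begin{theorem}\label{thm:main}
Let $\m_1\in C^2(\overline\Omega\times[0,T];\R^3)$ be a strong solution with $\bpi(\m_1)\in L^\infty(0,T;L^3)$. Then there is a constant $C$ such that every global weak solution $\m_2$ satisfies
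\begin{equation}\label{eq:stability}
 \|\m_2(t)-\m_1(t)\|_{H^1}\le C\,\|\m_2(0)-\m_1(0)\|_{H^1}
 \quad\text{for almost every }t\in(0,T).
\end{equation}
In particular, if the initial data agree, then $\m_1=\m_2$ almost everywhere in $\Omega\times(0,T)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of~\cite{DIP20}, which assumes that
\begin{equation}\label{eq:old}
 \m_1\in C^3(\overline\Omega\times[0,T];\R^3)
 \quad\text{and}\quad
 \bpi\big(C^3(\overline\Omega\times[0,T];\R^3)\big)\subset L^\infty(0,T;C^1(\overline\Omega)).
\end{equation}
Our assumption on $\bpi(\m_1)$ also holds whenever $\bpi$ is bounded on $L^3$. This is evident for uniaxial anisotropy. It is true for the stray field on any $\Omega$, because that operator is a matrix of second-order Riesz transforms applied to the extension by zero, and Riesz transforms are bounded on $L^p(\R^3)$ for $1<p<\infty$~\cite{Ste70}. The proof below does not use these facts.
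\end{remark}

\begin{remark}
The boundary condition displayed in~\cite{DIP20} has $\kappa$ where~\eqref{eq:bc} has $\kappa/2$. It is the natural boundary condition of the helical energy used in the proof there, whose Dzyaloshinskii--Moriya term is $\kappa\skp{\m}{\curl\m}$. That setting is ours with $2\kappa$ in place of $\kappa$. Since $\kappa\in\R$ is arbitrary, both normalizations are covered.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalization of the energy}
Let $K\in\R$ and replace $\bpi(\vv)$ by $\bpi(\vv)-K\vv$. This adds $K\skp{\uu}{\vv}$ to $b(\uu,\vv)$. Equations~\eqref{eq:llg} and~\eqref{eq:weak} do not change, because $\m\times\m=\boldsymbol{0}$ and $\m\cdot(\bphi\times\m)=0$. Both sides of~\eqref{eq:energy} change by $K|\Omega|/2$, because $|\m|=1$. Hence both notions of solution are unaffected, and so is the assumption on $\bpi(\m_1)$. On the other hand, $|\curl\vv|^2\le2|\nabla\vv|^2$ and Young's inequality give
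\[
 |\kappa\skp{\vv}{\curl\vv}|\le\frac{\lex^2}{2}\|\nabla\vv\|^2+\frac{\kappa^2}{\lex^2}\|\vv\|^2 .
\]
Choosing $K=\lex^2/2+\kappa^2/\lex^2+\|\bpi\|_{L^2\to L^2}$, we may therefore assume from now on that
\begin{equation}\label{eq:coercive}
 b(\vv,\vv)\ge\frac{\lex^2}{2}\,\|\vv\|_{H^1}^2\qquad\text{for all }\vv\in H^1 .
\end{equation}

\subsection{Reformulation of LLG}
For the strong solution of Theorem~\ref{thm:main}, we set
\[
 \h:=\heff(\m_1),\qquad \lambda:=\m_1\cdot\h,\qquad \om:=\m_1\times\partial_t\m_1 .
\]
The assumptions imply that
\begin{equation}\label{eq:regularity}
 \m_1\in C^1([0,T];H^1),\quad
 \om\in C^1(\overline\Omega\times[0,T];\R^3),\quad
 \h\in C([0,T];L^2)\cap L^\infty(0,T;L^3).
\end{equation}

\begin{lemma}\label{lem:strong}
At every time in $[0,T]$, it holds that
\begin{equation}\label{eq:green}
 b(\m_1,\vv)=\skp{\f-\h}{\vv}\qquad\text{for all }\vv\in H^1,
\end{equation}
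and, almost everywhere in $\Omega$,
\begin{equation}\label{eq:rotation}
 \partial_t\m_1=\om\times\m_1,\qquad \h=\alpha\partial_t\m_1+\om+\lambda\m_1 .
\end{equation}
Moreover, $\lambda^2+\alpha^2|\om|^2\le|\h|^2$.
\end{lemma}

\begin{proof}
Green's formula, applied to the first two terms of~\eqref{eq:b}, gives
\[
 b(\m_1,\vv)=\skp{\f-\h}{\vv}
 +\int_{\partial\Omega}\big(\lex^2\,\partial_{\n}\m_1+\tfrac\kappa2\,\m_1\times\n\big)\cdot\vv\,\mathrm{d}S,
\]
and the boundary integral vanishes by~\eqref{eq:bc}. The first identity in~\eqref{eq:rotation} follows from $|\m_1|=1$ and $\m_1\cdot\partial_t\m_1=0$. The cross product of $\m_1$ with~\eqref{eq:llg} reads $\om=-\alpha\partial_t\m_1+\h-\lambda\m_1$, which is the second. Finally, $\partial_t\m_1$, $\om$, and $\m_1$ are pairwise orthogonal and $|\om|=|\partial_t\m_1|$, so that $|\h|^2=(1+\alpha^2)|\om|^2+\lambda^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

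By Definition~\ref{def:weak}(i), we may regard $\m_2$ as an absolutely continuous curve $[0,T]\to L^2$, differentiable at almost every time. Since it is essentially bounded in $H^1$, weak compactness shows that $\sup_{0\le t\le T}\|\m_2(t)\|_{H^1}<\infty$. We set
\[
 \w:=\m_2-\m_1,\qquad R(t):=\tfrac12\,b(\w(t),\w(t)).
\]
The first lemma rewrites the energy inequality in terms of $R$. It is the usual polarization step; compare~\cite[Section~5]{DIP20}.

\begin{lemma}\label{lem:energy}
For almost every $t\in(0,T)$, it holds that
\begin{equation}\label{eq:R1}
 R(t)-R(0)\le\int_0^t\Big(\skp{\h-\alpha\partial_t\m_2}{\partial_t\m_2}-b(\w,\partial_t\m_1)\Big)\ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $c(t):=b(\m_1(t),\m_2(t))$. By~\eqref{eq:green}, all $s,t\in[0,T]$ satisfy
\[
 c(t)-c(s)=b\big(\m_1(t)-\m_1(s),\m_2(s)\big)+\skp{\f(t)-\h(t)}{\m_2(t)-\m_2(s)} .
\]
In view of~\eqref{eq:regularity}, this shows that $c$ is absolutely continuous. Dividing by $t-s$ and letting $t\to s$, we find $c'=b(\partial_t\m_1,\m_2)+\skp{\f-\h}{\partial_t\m_2}$ almost everywhere. Consequently,
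\[
 R-\EE[\m_2,\f]=\skp{\f}{\m_2}-c+\tfrac12\,b(\m_1,\m_1)
\]
is absolutely continuous, with derivative
\[
 \skp{\partial_t\f}{\m_2}+\skp{\h}{\partial_t\m_2}-b(\w,\partial_t\m_1).
\]
Integrating over $(0,t)$ and adding the energy inequality~\eqref{eq:energy} for $\m_2$, we obtain~\eqref{eq:R1}.
\end{proof}

Testing with the angular velocity now makes the right-hand side quadratic in $\w$.

\begin{lemma}\label{lem:key}
For almost every $t\in(0,T)$, it holds that
\begin{equation}\label{eq:R2}
 R(t)-R(0)\le\int_0^t\Big(b(\w,\om\times\w)+\frac1{4\alpha}\big\||\h|\,\w\big\|^2\Big)\ds .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:green}, we have $b(\m_2,\vv)-\skp{\f}{\vv}=b(\w,\vv)-\skp{\h}{\vv}$ for all $\vv\in H^1$. Hence the weak formulation~\eqref{eq:weak} for $\m_2$ with $\bphi=\om$ reads
\begin{equation}\label{eq:tested}
 0=\int_0^t\Big(b(\w,\om\times\m_2)-\skp{\h-\alpha\partial_t\m_2}{\om\times\m_2}-\skp{\om}{\partial_t\m_2}\Big)\ds .
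\end{equation}
Let $\z:=\partial_t\m_2-\om\times\m_2$, so that $\om\cdot\partial_t\m_2=\om\cdot\z$. We add~\eqref{eq:tested} to~\eqref{eq:R1} and then insert~\eqref{eq:rotation}. This gives
\begin{equation}\label{eq:sum}
\begin{split}
 R(t)-R(0)
 &\le\int_0^t\Big(b(\w,\om\times\m_2-\partial_t\m_1)+\skp{\h-\alpha\partial_t\m_2-\om}{\z}\Big)\ds\\
 &=\int_0^t\Big(b(\w,\om\times\w)+\skp{\lambda\m_1-\alpha\partial_t\w}{\z}\Big)\ds .
\end{split}
\end{equation}
We estimate the last term pointwise. Since $|\m_2|=1$, we have $\m_2\cdot\z=0$ and thus $\m_1\cdot\z=-\w\cdot\z$. Since $\partial_t\m_1=\om\times\m_1$, we have $\partial_t\w=\z+\om\times\w$. With $\q:=\lambda\w+\alpha\,\om\times\w$, it follows that
\[
 (\lambda\m_1-\alpha\partial_t\w)\cdot\z=-\q\cdot\z-\alpha|\z|^2\le\frac{|\q|^2}{4\alpha}.
\]
The two summands of $\q$ are orthogonal. Therefore, $|\q|^2\le(\lambda^2+\alpha^2|\om|^2)|\w|^2\le|\h|^2|\w|^2$ by Lemma~\ref{lem:strong}, and~\eqref{eq:R2} follows.
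\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ denote constants independent of $t$ and $\m_2$. By~\eqref{eq:regularity}, the product rule, H\"older's inequality, and the embedding $H^1\subset L^6$, we have
\[
 \|\om\times\w\|_{H^1}\le C\|\w\|_{H^1}
 \qquad\text{and}\qquad
 \big\||\h|\,\w\big\|\le\|\h\|_{L^3}\|\w\|_{L^6}\le C\|\w\|_{H^1}
\]
at almost every time. Since $b$ is bounded on $H^1$ and satisfies~\eqref{eq:coercive}, Lemma~\ref{lem:key} yields
\[
 R(t)\le R(0)+C\int_0^tR(s)\ds\qquad\text{for almost every }t\in(0,T).
\]
The function $R$ is bounded, so Gronwall's lemma gives $R(t)\le e^{Ct}R(0)$ for almost every $t\in(0,T)$. By~\eqref{eq:coercive} and the boundedness of $b$, this proves~\eqref{eq:stability}.
\end{proof}

\begin{remark}
The derivation of~\eqref{eq:sum} uses only that $\om$ is an admissible test function and that the pair $(\om,\lambda)$ satisfies~\eqref{eq:rotation}. Under the stronger assumptions~\eqref{eq:old}, another such pair is $(\h-\alpha\partial_t\m_1,0)$. Up to sign and to the normalization of Section~\ref{sec:prelim}, this is the test function of~\cite{DIP20}. It also settles the undamped case $\alpha=0$ under~\eqref{eq:old}. Indeed, the last term of~\eqref{eq:sum} then vanishes, the remaining term satisfies $b(\w,\h\times\w)\le CR$, and Gronwall's lemma applies as before.
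\end{remark}

\end{document}
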